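# A Short Proof of the Size-Change Termination Principle with Constructors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hyvernat extended the size-change termination principle to a first-order language with constructors and tuples. This paper gives a short, self-contained proof that his criterion is sound. A decreasing parameter determines an integer that is defined on *every* value, and an interpretation of terms as sets shows that this integer drops along the loop. The proof needs neither an inductive characterization of the approximation preorder, nor minimality of decreasing parameters, nor Ramsey's theorem. We also repair two points of the published statement, and show by examples that repairs are needed.

## Introduction

Our aim is to prove the main result of Hyvernat [4, Proposition 2.7] as directly as possible. Like the criterion of Lee, Jones and Ben-Amram [6], it starts from a graph of recursive calls and composes arcs until nothing new appears. It asserts that if every *coherent* loop so obtained has a *decreasing parameter*, then there is no infinite sequence of calls.

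The original proof has two difficult parts. First, decrease is expressed with a preorder given by closure conditions, and it takes an appendix to extract numerical information from that preorder. Second, a decreasing parameter designates a subvalue, which has to be shown to exist. We replace the first part by a small model and remove the need for the second.

Two points of the published statement need attention, whichever proof is used.

- The reduction of [4] is not confluent, so "normal form" requires a strategy. We reduce arguments first.
- The statement is false if arcs may carry arbitrary sums (Section 2.4). We prove it unchanged for all graphs in which sums only join approximations. This includes every graph used by the static analysis and the implementation of [4]. For arbitrary graphs, we prove it with the condition "$\not\approx\mathbf 0$" on decreasing parameters read summand by summand.

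Section 1 recalls the definitions and proves three lemmas about terms. Section 2 proves the principle. No result of [4], or of any other paper, is assumed.

#### Comparison with other work

The framework is Hyvernat's, as is the use of the uncollapsed composition to witness coherence. We know of no proof of the theorem other than his. His later paper [5] treats a different property, totality for mixed inductive and coinductive types, and interprets sums in a Smyth power domain. Reading an abstract term as a set of concrete ones is the basic idea of abstract interpretation [2].

Our combinatorial lemma is the classical *merging* argument, which goes back to McNaughton [8] and Shelah [9]; see also [7, Section 11]. It replaces Ramsey's theorem in arguments like Büchi's [1], and we only observe that it needs no associativity. Frittaion, Steila and Yokoyama [3] had already shown that the original size-change criterion does not require the full Ramsey theorem for pairs.

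### Ambient Language

Programs are mutually recursive first-order definitions, evaluated by value. Arguments are *exact values*: finite trees built from unary constructors $\mathtt C$ and possibly empty tuples. Their depth is given by
$$\operatorname{depth}(())=0,\qquad \operatorname{depth}(\mathtt Cv)=1+\operatorname{depth}(v),\qquad \operatorname{depth}((v_1,\dots,v_n))=1+\max_i\operatorname{depth}(v_i).$$
Evaluation enters the proof only through the notion of safety (Definition 1.5).

### Idea of the Proof

A decreasing parameter is an address, such as "the right subtree of $\mathtt x$". A given value may have nothing at that address. We measure it anyway: follow the address as far as possible, take the depth of the subvalue reached, and subtract the number of unused steps. This number is bounded below, and it loses at least 1 when the address is extended by a step. The latter property is all that is needed to build a model of the approximation preorder. In that model, the definition of a decreasing parameter becomes an inequality between integers.

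## 1. Interpreting Terms and Calls

### 1.1. Terms and Their Model

We write $\delta$ for a *destructor*, that is, $\mathtt C^-$ or $\pi_i$. We write $d$ for a finite sequence of destructors, applied from right to left, and $|d|$ for its length.

**Definition 1.1.** *Terms* are generated by
$$t::=\mathtt x\mid \mathtt Ct\mid (t_1,\dots,t_n)\mid \delta t\mid t_1+t_2\mid \mathbf 0\mid\langle w\rangle t\qquad(n\ge0,\ w\in\mathbf Z\cup\{\infty\}).$$
The sum is associative, commutative and idempotent, with unit $\mathbf 0$. The other operations are linear: they preserve $+$ and $\mathbf 0$ in each argument. *Simple terms* are generated by
$$s::=\mathtt Cs\mid(s_1,\dots,s_n)\mid d\mathtt x\mid\langle w\rangle b,\qquad\qquad b::=()\mid d\mathtt x .$$
The *reduction rules*, in which $s$ and the $s_i$ are simple, are
$$
\begin{array}{ll}
\mathtt C^-\mathtt Cs\to s, & \pi_i(s_1,\dots,s_n)\to s_i\quad(i\le n),\\[2pt]
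\langle w\rangle\mathtt Cs\to\langle w+1\rangle s,\qquad & \langle w\rangle(s_1,\dots,s_n)\to\sum_i\langle w+1\rangle s_i\quad(n>0),\\[2pt]
\delta\langle w\rangle s\to\langle w-1\rangle s, & \langle w\rangle\langle w'\rangle s\to\langle w+w'\rangle s,
\end{array}
$$
together with $\delta\mathtt Cs\to\mathbf 0$ and $\delta(s_1,\dots,s_n)\to\mathbf 0$ in the cases not covered by the first line.

The normal form $\operatorname{nf}(t)$, a sum of simple terms, is computed recursively: normalize the arguments, expand by linearity, and reduce. We write $t\approx u$ when $\operatorname{nf}(t)=\operatorname{nf}(u)$.

By construction, $\approx$ is a congruence. Note that $\operatorname{nf}(\langle w\rangle s)$ has a summand $\langle w+k+w'\rangle b$ for each leaf $\langle w'\rangle b$ of $s$ lying under $k$ constructors and tuples, a bare leaf $b$ counting as $w'=0$. It follows that the two sides of each rule have the same normal form.

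In [4] the rules apply to arbitrary terms. But then $\pi_1(t,\mathtt C^-\mathtt D\mathtt y)$ reduces both to $t$ and to $\pi_1(t,\mathbf 0)=\mathbf 0$, so the equivalence they generate identifies all terms. This is why we fix a strategy.

**Definition 1.2.** The *approximation preorder* $\preccurlyeq$ is the least preorder that contains $\approx$, makes every term-forming operation monotonic, and satisfies
$$\mathbf 0\preccurlyeq t,\qquad t\preccurlyeq t+u,\qquad t\preccurlyeq\langle0\rangle t,\qquad \langle w\rangle t\preccurlyeq\langle w'\rangle t\quad(w\le w').$$

We now build the model. An *exact term* is a simple term without any $\langle w\rangle$, so that exact values are the closed exact terms. Destructors act partially on exact terms: $d\cdot e$ is $\operatorname{nf}(de)$ if this is not $\mathbf 0$, and is undefined otherwise.

**Definition 1.3.** A *norm* assigns an integer $m(d\mathtt x)$ to each term $d\mathtt x$, in such a way that
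$$m(\delta d\mathtt x)\le m(d\mathtt x)-1.$$
It is extended to all exact terms by the three equations that define depth. Given a norm, each term denotes a set of exact terms:
$$
\begin{array}{ll}
[\![\mathtt x]\!]=\{\mathtt x\}, & [\![\mathbf 0]\!]=\emptyset,\qquad [\![t+u]\!]=[\![t]\!]\cup[\![u]\!],\\[2pt]
[\![\mathtt Ct]\!]=\{\mathtt Ce : e\in[\![t]\!]\}, & [\![(t_1,\dots,t_n)]\!]=\{(e_1,\dots,e_n): e_i\in[\![t_i]\!]\},\\[2pt]
[\![\delta t]\!]=\{\delta\cdot e : e\in[\![t]\!],\ \delta\cdot e\text{ defined}\},\quad & [\![\langle w\rangle t]\!]=\{e : m(e)\le\|t\|+w\}.
\end{array}
$$
Here $\|t\|=\sup\{m(e):e\in[\![t]\!]\}$, with $\sup\emptyset=-\infty$ and $-\infty+w=-\infty$ for every $w$.

Apart from the sum, each operation preserves finite unions in each argument, including the empty union. So the definition respects the equations on terms. We have $[\![e]\!]=\{e\}$ for exact terms, and $m(v)=\operatorname{depth}(v)$ for exact values. One example of a norm is $m(d\mathtt x)=-|d|$.

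**Lemma 1.4.** *For every norm, $t\preccurlyeq u$ implies $[\![t]\!]\subseteq[\![u]\!]$, and hence $\|t\|\le\|u\|$. In particular, no exact value satisfies $v\preccurlyeq\mathbf 0$.*

*Proof.* The function $m$ takes every integer value, because $m(\pi_1\cdots\pi_1\mathtt x)$ is unbounded below and forming a 1-tuple adds 1. It follows that simple terms denote non-empty sets. It also follows that
$$\|\langle w\rangle t\|=\|t\|+w,\qquad \|\mathtt Ct\|=1+\|t\|,\qquad \|(t_1,\dots,t_n)\|=1+\max_i\|t_i\|,\tag{1}$$
where the last equation assumes that $n>0$ and that no $[\![t_i]\!]$ is empty.

We check that the two sides of each reduction rule denote the same set.

- For a destructor meeting a constructor or a tuple, this is immediate. The projection rule uses the fact that the discarded components denote non-empty sets.
- For the three rules whose left side starts with $\langle w\rangle$, it follows from (1).
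- For $\delta\langle w\rangle s\to\langle w-1\rangle s$, one inclusion holds because $m(\delta\cdot e)\le m(e)-1$. For the other, every $e$ equals $\delta\cdot e'$ for some $e'$ with $m(e')=m(e)+1$, namely $\mathtt Ce$ or $(e,\dots,e)$.

Thus $[\![t]\!]=[\![\operatorname{nf}(t)]\!]$. The preorder "$[\![t]\!]\subseteq[\![u]\!]$" therefore contains $\approx$. By Definition 1.3, it makes all operations monotonic and satisfies the four inequalities of Definition 1.2. So it contains $\preccurlyeq$. ∎

### 1.2. Substitutions and Safe Graphs

We write $t[\theta]$ for the result of applying a substitution $\theta$ to $t$. Composition is given by $(\sigma\circ\tau)(\mathtt x)=\sigma(\mathtt x)[\tau]$ and is associative. Relations and operations on terms extend pointwise to substitutions. By monotonicity, $\theta\preccurlyeq\theta'$ implies $t[\theta]\preccurlyeq t[\theta']$.

**Definition 1.5.** A *control-flow graph* is a finite graph on the function names. An arc from $\mathtt f$ to $\mathtt g$ is labeled by a substitution that sends each parameter of $\mathtt g$ to a term over the parameters of $\mathtt f$.

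The graph is *safe* for some recursive definitions if, whenever $\mathtt f$ run on exact values $\rho$ calls $\mathtt g$ on exact values $\rho'$, some arc $\sigma$ from $\mathtt f$ to $\mathtt g$ satisfies $\rho'\preccurlyeq\sigma\circ\rho$.

A graph that safely represents the definitions in the sense of [4] is safe in this sense.

The relation $\preccurlyeq$ is not stable under substitution. For instance $\mathtt y\approx\pi_1(\mathtt y,\mathtt C^-\mathtt x)$, but substituting $()$ for both variables gives $()$ and a term equivalent to $\mathbf 0$. We therefore write
$$t\trianglelefteq u\quad\text{when}\quad t[\theta]\preccurlyeq u[\theta]\ \text{ for every substitution }\theta.$$
This is a preorder contained in $\preccurlyeq$, for which all term-forming operations are monotonic. So is composition: if $\sigma\trianglelefteq\sigma'$ and $\tau\trianglelefteq\tau'$, then $\sigma\circ\tau\circ\theta\preccurlyeq\sigma\circ\tau'\circ\theta\preccurlyeq\sigma'\circ\tau'\circ\theta$.

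### 1.3. Collapsing

Fix bounds $D\ge0$ and $B>0$.

**Definition 1.6.** The *collapse* $\lceil t\rceil$ is obtained from $\operatorname{nf}(t)$ in three steps, each performed on every summand.

1. Replace each maximal subterm $u$ lying under exactly $D$ constructors and tuples by $\operatorname{nf}(\langle0\rangle u)$.
2. In each maximal subterm $d'd\mathtt x$ with $|d|=D$ and $d'$ non-empty, insert $\langle0\rangle$ between $d'$ and $d$. Then normalize.
3. Round each weight up to the nearest element of $\{-B,\dots,B-1,\infty\}$.

The *collapsed composition* is $\sigma\diamond\tau=\lceil\sigma\circ\tau\rceil$.

**Lemma 1.7.** *Every term satisfies $t\trianglelefteq\lceil t\rceil$. In particular, $\sigma\circ\tau\trianglelefteq\sigma\diamond\tau$.*

*Proof.* We get from $t$ to $\lceil t\rceil$ by inserting $\langle0\rangle$, raising weights and applying reduction rules. The first two kinds of step go up for $\trianglelefteq$ by Definition 1.2.

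Consider a rule $l\to r$ and a substitution $\theta$. The pair $l[\theta],r[\theta]$ has the shape of the same rule, with arguments $t_i$ that need not be simple. Each argument occurs once on the left. Normalizing the arguments and expanding thus gives $l[\theta]\approx\sum_k l_k$, where each $l_k\to r_k$ is an instance of the rule whose arguments are summands of the $\operatorname{nf}(t_i)$. By monotonicity, $l_k\approx r_k\preccurlyeq r[\theta]$. Hence $l[\theta]\preccurlyeq r[\theta]$, by idempotence of $+$, or by $\mathbf 0\preccurlyeq r[\theta]$ if the sum is empty. ∎

The last lemma of this section records where sums can occur.

**Definition 1.8.** *Plain* terms $p$ and *rigid* terms $r$ are generated by
$$
\begin{aligned}
p&::=\mathtt Cp\mid(p_1,\dots,p_n)\mid\mathtt x\mid\delta p\mid\mathbf 0\mid\langle w_1\rangle t_1+\dots+\langle w_k\rangle t_k,\\
r&::=\mathtt Cr\mid(r_1,\dots,r_n)\mid d\mathtt x\mid\langle w_1\rangle b_1+\dots+\langle w_k\rangle b_k,
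\end{aligned}
$$
where $k\ge1$, the $t_i$ are arbitrary terms, and the $b_i$ are as in Definition 1.1.

Every term without sums is plain, and every simple term is rigid. Rigid terms are plain, normal and different from $\mathbf 0$. Up to the presence of $()$, they are the terms handled by the implementation in [4, Appendix B].

**Lemma 1.9.** *If $\sigma$ and $\tau$ are plain, each component of $\sigma\diamond\tau$ is rigid or $\mathbf 0$. In particular, $\sigma\diamond\tau$ is plain.*

*Proof.* Substituting plain terms into a plain term gives a plain term. By induction, the normal form of a plain term is rigid or $\mathbf 0$. Indeed, a constructor, tuple or destructor applied to rigid terms normalizes to a rigid term or $\mathbf 0$, and $\sum_i\langle w_i\rangle t_i$ normalizes to a sum of terms $\langle w\rangle b$. Finally, by linearity, collapsing a rigid term only replaces some of its rigid subterms by non-empty sums of terms $\langle w\rangle b$. ∎

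## 2. The Termination Principle

### 2.1. Combinatorial Lemma

**Lemma 2.1.** *Color the pairs $i<k$ of natural numbers with finitely many colors $c(i,k)$. Suppose that $c(i,k)=c(j,k)$ always implies $c(i,k+1)=c(j,k+1)$. Then there are a color $\tau$ and an infinite set $K$ such that, for each $i\in K$, we have $c(i,k)=\tau$ for all large enough $k\in K$.*

*Proof.* Call $i$ and $j$ equivalent if $c(i,k)=c(j,k)$ for all large $k$. By hypothesis, agreement at a single $k$ suffices. If there are $N$ colors, then among any $N+1$ numbers two are equivalent, so some class $I$ is infinite. Fix $i_0\in I$, and choose $\tau$ such that $K=\{k\in I: k>i_0,\ c(i_0,k)=\tau\}$ is infinite. Each $i\in K$ is equivalent to $i_0$, which gives the result. ∎

### 2.2. Graph of Paths and Decreasing Loops

**Definition 2.2.** The *graph of paths* $G^+$ is the least graph that contains $G$ and contains $\sigma\diamond\tau$ whenever an arc $\tau$ of $G^+$ is followed by an arc $\sigma$ of $G$.

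- A loop $\tau$ is *coherent* if, for each parameter $\mathtt x$, some $t\not\approx\mathbf 0$ satisfies both $t\preccurlyeq\tau(\mathtt x)$ and $t\preccurlyeq(\tau\diamond\tau)(\mathtt x)$.
- A *decreasing parameter* of a loop $\tau$ is a term $\xi=\langle0\rangle d\mathtt x$ such that $\mathbf 0\not\approx\xi[\tau]\preccurlyeq\langle w\rangle\xi$ for some $w<0$.

In [4], $d$ is also required to be minimal. We do not need this assumption.

The graph $G^+$ is finite. Its collapsed labels have bounded depth and finitely many possible weights, and they use only the variables, constructors, destructors and arities that occur in $G$.

Here is the integer announced in the introduction.

**Definition 2.3.** Given $d$ and an exact value $v$, write $d=d''d'$, where $d'$ is the longest suffix for which $d'\cdot v$ is defined. We put
$$\mu(d,v)=\operatorname{depth}(d'\cdot v)-|d''|.$$

Clearly $\mu(d,v)\ge-|d|$, and $\mu(dd_0,v)=\mu(d,d_0\cdot v)$ whenever $d_0\cdot v$ is defined. An additional destructor either leads to a strict subvalue or stays unused. Therefore
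$$\mu(\delta d,v)\le\mu(d,v)-1,\qquad\text{and so}\qquad\mu(d,v)\le\operatorname{depth}(v)-|d|.\tag{2}$$

**Lemma 2.4.** *Let $\xi=\langle0\rangle d\mathtt x$ be a decreasing parameter of $\tau$. Suppose that $\tau(\mathtt x)$ is a sum of rigid terms $r$, each with $dr\not\approx\mathbf 0$. If $\rho$ and $\rho'$ consist of exact values and $\rho'\preccurlyeq\tau\circ\rho$, then*
$$\mu(d,\rho'(\mathtt x))<\mu(d,\rho(\mathtt x)).$$

*Proof.* Extend $\rho$ to all other variables by the value $()$. By (2), the formula
$$m(d_0\mathtt y)=\mu(d_0,\rho(\mathtt y))$$
defines a norm, and we work in the corresponding model. We claim that for every rigid term $r$, every sequence $d$ and every exact value $v$,
$$v\in[\![\,r[\rho]\,]\!]\ \text{ and }\ dr\not\approx\mathbf 0\quad\Longrightarrow\quad\mu(d,v)\le\|dr\|.\tag{3}$$
The proof is by induction on $r$.

- If $r=d_0\mathtt y$, then $v=d_0\cdot\rho(\mathtt y)$. So $\mu(d,v)=\mu(dd_0,\rho(\mathtt y))=\|dr\|$.

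- If $r=\sum_i\langle w_i\rangle b_i$, then $v\in[\![\langle w_i\rangle b_i[\rho]\,]\!]$ for some $i$. The set $[\![\,b_i[\rho]\,]\!]$ is then non-empty, so it consists of a single value, of depth $m(b_i)$. Using (2), we get
$$\mu(d,v)\le\operatorname{depth}(v)-|d|\le m(b_i)+w_i-|d|=\|d\langle w_i\rangle b_i\|\le\|dr\|.$$

- If $r$ is $\mathtt Cr_1$ or $(r_1,\dots,r_n)$, then $v$ has the same form, with components $v_i\in[\![\,r_i[\rho]\,]\!]$. When $d$ is empty, induction gives $\operatorname{depth}(v_i)\le\|r_i\|$ for all $i$, and so $\operatorname{depth}(v)\le\|r\|$. When $d=d'\delta$, the assumption $dr\not\approx\mathbf 0$ forces $\delta$ to select some component $i$. Then $dr\approx d'r_i$, and induction gives $\mu(d,v)=\mu(d',v_i)\le\|d'r_i\|=\|dr\|$.

We return to the sequence $d$ of the statement. By Lemma 1.4, $\rho'(\mathtt x)$ belongs to $[\![\,\tau(\mathtt x)[\rho]\,]\!]$, hence to $[\![\,r[\rho]\,]\!]$ for one of the given terms $r$. Let $w<0$ be such that $\xi[\tau]\preccurlyeq\langle w\rangle\xi$. By (3), (1) and Lemma 1.4,
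$$\mu(d,\rho'(\mathtt x))\le\|dr\|\le\|d\,\tau(\mathtt x)\|=\|\xi[\tau]\|\le\|\langle w\rangle\xi\|=\mu(d,\rho(\mathtt x))+w.\qquad∎$$

### 2.3. Size-Change Termination

**Proposition 2.5 (Size-change termination principle with constructors).** *Let $G$ be safe for some recursive definitions, and suppose that every coherent loop $\tau$ of $G^+$ has a decreasing parameter $\langle0\rangle d\mathtt x$. Assume one of the following:*

- *(a) the labels of $G$ are plain;*
- *(b) the labels are arbitrary, and these parameters can be chosen so that $ds\not\approx\mathbf 0$ for every summand $s$ of $\operatorname{nf}(\tau(\mathtt x))$.*

*Then no evaluation on exact values produces an infinite sequence of calls.*

*Proof.* Suppose there is such a sequence, with arguments $\rho_0,\rho_1,\dots$ Safety gives a path $\sigma_0,\sigma_1,\dots$ in $G$ with $\rho_{n+1}\preccurlyeq\sigma_n\circ\rho_n$. For $i<k$, define
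$$\sigma_{i,k}=\sigma_{k-1}\circ\dots\circ\sigma_i,\qquad\qquad\tau_{i,i+1}=\sigma_i,\qquad\tau_{i,k+1}=\sigma_k\diamond\tau_{i,k}.$$
Induction on $k$, with Lemma 1.7, gives
$$\sigma_{i,k}\trianglelefteq\tau_{i,k}\qquad\text{and}\qquad\rho_k\preccurlyeq\sigma_{i,k}\circ\rho_i\preccurlyeq\tau_{i,k}\circ\rho_i.\tag{4}$$
Color the pair $i<k$ by the arc $\tau_{i,k}$ of $G^+$, including its endpoints. Since $\tau_{i,k+1}$ depends only on $k$ and $\tau_{i,k}$, Lemma 2.1 applies. Let $\tau$ and $K$ be as in that lemma.

We first show that $\tau$ is a coherent loop. Choose $i<j<k$ successively in $K$ so that $\tau_{i,j}=\tau_{j,k}=\tau_{i,k}=\tau$. The first equality shows that $\tau$ is a loop. By (4) and Lemma 1.7,
$$\sigma_{i,k}\trianglelefteq\tau\qquad\text{and}\qquad\sigma_{i,k}=\sigma_{j,k}\circ\sigma_{i,j}\trianglelefteq\tau\circ\tau\trianglelefteq\tau\diamond\tau.$$
If a component $t=\sigma_{i,k}(\mathtt y)$ satisfied $t\approx\mathbf 0$, we would have $t\trianglelefteq\lceil t\rceil=\mathbf 0$. Then $\rho_k(\mathtt y)\preccurlyeq t[\rho_i]\preccurlyeq\mathbf 0$, contrary to Lemma 1.4. So $\sigma_{i,k}$ witnesses coherence.

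Let $\langle0\rangle d\mathtt x$ be the decreasing parameter of $\tau$ given by the hypothesis. Since $k\ge i+2$, the arc $\tau=\tau_{i,k}$ is a collapsed composition. In case (a), we have $d\,\tau(\mathtt x)\not\approx\mathbf 0$ by Definition 2.2, so $\tau(\mathtt x)$ is rigid by Lemma 1.9. In case (b), $\tau(\mathtt x)$ is a sum of simple terms $s$ with $ds\not\approx\mathbf 0$. In both cases, Lemma 2.4 applies to $\tau$.

The integers $\mu(d,\rho_n(\mathtt x))$ for $n\in K$ are at least $-|d|$. Choose $n\in K$ where the minimum is reached, and then $n'>n$ in $K$ with $\tau_{n,n'}=\tau$. By (4), $\rho_{n'}\preccurlyeq\tau\circ\rho_n$. Lemma 2.4 gives $\mu(d,\rho_{n'}(\mathtt x))<\mu(d,\rho_n(\mathtt x))$, a contradiction. ∎

### 2.4. Failure for Unrestricted Sums

Some condition such as (a) or (b) is necessary. The function

```
val rec f x = match x with A[y] -> f A[y]
                         | _    -> ()
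```

loops on $\mathtt A()$. Let $G$ consist of the single loop
$$\tau=[\,\mathtt x:=\mathtt A\mathtt A^-\mathtt x+\mathtt C\langle-1\rangle\mathtt C^-\mathtt x\,].$$
It safely represents the only call site, because that site is reached with $\mathtt x=\mathtt Av$, and $\tau(\mathtt x)[\mathtt x:=\mathtt Av]\approx\mathtt Av$. For $D=2$ and $B=1$ we have $\tau\diamond\tau=\tau$, so $G^+=G$.

The term $\xi=\langle0\rangle\mathtt C^-\mathtt x$ satisfies $\mathbf 0\not\approx\xi[\tau]\approx\langle-1\rangle\xi$, so it is a decreasing parameter. It is even minimal: for the norm $m(d\mathtt x)=-|d|$ we have $\|\tau(\mathtt x)\|=\|\mathtt x\|=0$, so $\langle0\rangle\mathtt x$ is not decreasing. Thus $G$ meets the hypotheses of [4, Proposition 2.7] as printed.

The trouble is that $\xi$ discards the summand that describes the real call. The implementation in [4] is not affected, because it splits such a sum into separate arcs.

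### 2.5. Comparison with the Original Proof

The proof in [4] rests on four ingredients that are absent here.

1. *The inductive characterization of $\preccurlyeq$* (Appendix A there) introduces a second relation and proves it transitive and contextual by nested inductions on derivations. Lemma 1.4 instead checks each generating rule once.
2. *The lemma on minimal decreasing parameters* (Lemma 2.6 there) follows reduction sequences to show that the designated subvalue exists. Since $\mu$ is total, this question does not arise.
3. *Monotonicity of collapsing* is invoked in the main argument, and its proof is omitted. We only use the fact that collapsing goes upward, which is Lemma 1.7.
4. *The infinite Ramsey theorem* is replaced by the pigeonhole argument of Lemma 2.1.
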